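# Optimal coding gain and union bound of noncoherent unitary space-time codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Zhang and Dumitrescu maximized the coding gain within a family of unitary codes for $M=2$ antennas and $T=4$ time slots. With $N$ codewords their optimum has order $N^{-1/2}$. We optimize over all unitary codes. In their setting the optimum lies between $0.583N^{-1/4}$ and $1.52N^{-1/4}$ for every $N$. For general $M$ and $T$ we prove a Minkowski–Hlawka bound that determines the optimum within a factor $2+o(1)$, uniformly in $N$, when $T/(M^2\log M)\to\infty$. We also determine the order of the minimal union bound for every number of receive antennas, with the exact constant in the critical case. That case includes their system.

## 1. Introduction

Let $M\ge2$, $T\ge 2M$ and $n=T-M$. A *unitary code* $\mathcal C$ is a finite set of $T\times M$ matrices with orthonormal columns. We identify each codeword with its span in the complex Grassmannian $\mathrm{Gr}(M,T)$. For subspaces with principal angles $\theta_1,\dots,\theta_M$, put
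$$d(U,V)=\det(I-U^*VV^*U)^{1/2}=\prod_{i=1}^M\sin\theta_i .$$
The *coding gain* and the *energy* of a code are
$$G(\mathcal C)=\min_{U\ne V}d(U,V),\qquad E_s(\mathcal C)=\sum_{U\ne V}d(U,V)^{-2s},$$
where the sum is over ordered pairs.

For $(M,T)=(2,4)$, $G$ is exactly the coding gain of [1]. If $G>0$, distinct codewords meet only in $0$. This gives full diversity, and unique identification of codeword and channel from any nonzero noiseless signal. With $s$ receive antennas and $N$ codewords, the high-SNR union bound on the error probability is a constant times $\mathrm{SNR}^{-Ms}E_s/N$ [2].

Let $G^*(N)$ be the largest coding gain and $\mathcal E_s(N)$ the smallest energy of a code of size $N$. Let $A(g)$ be the largest size of a code with coding gain at least $g$.

### Previous results

**UFCP codes.** The main theorem of [1, Theorem 3] maximizes $G$ over codes of size $2^r$, $r\ge4$, built from two Alamouti blocks and uniquely factorable constellation pairs (UFCPs) of QAM type. That paper asks whether other constellations, or a scheme other than Alamouti's, can do better.

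**General bounds.** Put $s_0=T-2M+1$. Álvarez-Vizoso et al. [2] proved a Gilbert–Varshamov bound on $A(g)$ of order $g^{-2s_0}$. They also proved $\mathcal E_s(N)\le \mathcal I_sN(N-1)$ for $s<s_0$, where
$$\mathcal I_s=\mathcal I_s(M,T)=\prod_{j=0}^{M-1}\frac{\Gamma(T-j)\,\Gamma(n-j-s)}{\Gamma(n-j)\,\Gamma(T-j-s)}. \tag{1}$$
When $T=2M$, this covers no positive number of receive antennas.

**Training with algebraic codes.** One can combine training [3, 4] with lattices of nonvanishing determinant [5, 6, 7]. This gives $A(g)\ge c\,g^{-2n}$, and the chordal Hamming bound [8] gives the same exponent from above. I have not seen this consequence stated, but I treat the exponent as known. The constants obtained this way are as follows.

- For $(2,4)$, spherical shaping gives about $0.010g^{-4}$ with the Golden code and $0.038g^{-4}$ with the densest lattice of [7] (see Section 3). The Hamming bound is $(32+o(1))g^{-4}$.
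- In general, the row-deleted codes of [6] give $(8n)^{-n^2}g^{-2n}$ (Lemmas 1 and 3 with $p=n$). For special lengths, the multiblock lattices of [9] reduce the loss to a constant number of bits per channel use, which is still exponential in $T$.

### New results

Call a code with $(M,T)=(2,4)$ *Alamouti-type* if every codeword consists of two blocks of the form $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. This includes all UFCP codes, over any constellations.

**Theorem 1.** *Let $(M,T)=(2,4)$. For $0<g\le1$,*
$$0.116\,g^{-4}\le A(g)\le \tfrac{16}{3}\,g^{-4}.$$
*Hence $0.583N^{-1/4}\le G^*(N)\le1.52N^{-1/4}$ for all $N\ge2$. Every Alamouti-type code has $G\le (4/\sqrt3)N^{-1/2}$.*

For $r\ge8$, the lower bound exceeds the gain of every Alamouti-type code of size $2^r$. The table covers $4\le r\le7$, so the optimum of [1] is beaten at every rate.

| $r$ | 4 | 5 | 6 | 7 | 8 | 10 | 13 |
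|---|---|---|---|---|---|---|---|
| [1, Table I] | .250 | .127 | .0839 | .0614 | .0385 | .0156 | .00633 |
| Theorem 1, at least | .291 | .245 | .206 | .173 | .145 | .103 | .061 |

**Theorem 2.** *For all $M\ge2$, $T\ge2M$ and $0<g\le1$,*
$$T^{-17M^2}g^{-2n}\le A(g)\le\binom{T-1}{M-1}^{-1}(2/g)^{2n}.$$
*In particular, $T^{-17M^2/(2n)}\le N^{1/(2n)}G^*(N)\le2$ for all $N\ge 2$.*

For fixed $M$, the loss in the lower bound is polynomial in $T$ rather than exponential. Two consequences hold uniformly in $N$:

- If $T/(M^2\log M)\to\infty$, then $G^*(N)$ is determined within a factor $2+o(1)$.
- If $M\to\infty$ and $T/(M\log M)\to\infty$, the optimal normalized diversity product is $G^*(N)^{1/M}=(1+o(1))N^{-1/(2Mn)}$.

**Theorem 3.** *Fix $M,T$ and an integer $s\ge1$, and put*
$$\gamma=\prod_{i=1}^{M-1}\Gamma(i)\ \prod_{j=0}^{M-1}\frac{\Gamma(T-j)}{\Gamma(n-j)\,\Gamma(2M-1-j)} .$$
*As $N\to\infty$,*
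$$\mathcal E_s(N)=\begin{cases}(\mathcal I_s+o(1))\,N^2,& s<s_0,\\[2pt] (\gamma/n+o(1))\,N^2\ln N,& s=s_0,\\[2pt] \Theta\big(N^{2+(s-s_0)/n}\big),& s>s_0.\end{cases}$$
*For the system of [1], where $(M,T,s)=(2,4,1)$, this gives $\mathcal E_1(N)\sim3N^2\ln N$.*

Theorem 3 parallels the Kuijlaars–Saff theorem for Riesz energies on spheres [10]. Here, however, the kernel is singular on every pair of intersecting subspaces, not only on the diagonal.

## 2. Preliminaries

The norm $\|\cdot\|$ is the operator norm, and volume is Lebesgue measure in the real and imaginary parts of the entries. For a matrix $Z$ with $M$ rows, write
$$D(Z)=\det(ZZ^*),\qquad h(Z)=\det(I+ZZ^*),\qquad S_Z=(I+Z^*Z)^{-1}.$$
For $Z\in\mathbb C^{M\times n}$, let $U_Z\in \mathrm{Gr}(M,T)$ be the row space of $(I_M,Z)$.

We repeatedly use the following averaging identity. The sum of a function $\varphi\ge0$ over a uniformly random translate of a lattice has mean $\int\varphi$ divided by the covolume.

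We also use four published facts.

**(F1) Maximal orders** [7, 11]. Let $K=\mathbb Q(\sqrt{-3})$. For $m\ge2$, take the central division algebra over $K$ with Hasse invariants $1/m$ and $-1/m$ at the primes $(\sqrt{-3})$ and $(2)$, and $0$ elsewhere. Embed it $K$-linearly in $\mathbb C^{m\times m}$. A maximal order $\mathcal O_m$ is then a lattice of covolume
$$\kappa_m=(\sqrt3/2)^{m^2}12^{m(m-1)/2}\le3^{m^2},\qquad \kappa_2=27/4.$$
The determinant is the reduced norm, so $|\det X|\ge1$ for $0\ne X\in\mathcal O_m$.

For $m=2$, let $\mathfrak P_q$ be the two-sided prime ideal over the ramified prime of norm $q\in\{3,4\}$. Then $[\mathfrak P_q^{-1}:\mathcal O_2]=q^2$. At that prime, elements of the completion of $\mathfrak P_q^{-1}$ have reduced norm of valuation at least $-1$. At every other prime, $\mathfrak P_q^{-1}$ agrees with $\mathcal O_2$.

**(F2) Hey's formula** [12]. For $\sigma>m$, summing over nonzero left ideals,
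$$\sum_{\mathfrak a}[\mathcal O_m:\mathfrak a]^{-\sigma/m}=\prod_{j=0}^{m-1}\zeta_K(\sigma-j)\prod_{q\in\{3,4\}}\prod_{j=1}^{m-1}(1-q^{j-\sigma}).$$
We have $[\mathcal O_m:\mathcal O_mX]=|\det X|^{2m}$ and $\zeta_K\le\zeta^2$. Also $\prod_{i\ge2}\zeta(i)\le e$, because $\sum_{i\ge2}(\zeta(i)-1)=1$. Hence, with one term for each nonzero principal left ideal,
$$\sum_{\mathcal O_mX}|\det X|^{-2(m+\eta)}\le8(1+1/\eta)^2\qquad(\eta>0). \tag{2}$$

**(F3) Hua's integrals** [13, 2]. On $\mathbb C^{a\times b}$,
$$\beta_{a,b}:=\operatorname{vol}\{\|Z\|\le1\}=\int\det(I+ZZ^*)^{-a-b}\,dZ=\pi^{ab}\prod_{j=0}^{a-1}\frac{j!}{(b+j)!}.$$
In particular $\beta_{a,b}\ge(\pi/(a+b))^{ab}$. A zero-dimensional space has volume $1$. In the chart $Z\mapsto U_Z$, the uniform distribution on $\mathrm{Gr}(M,T)$ has density $f(Z)=\beta_{M,n}^{-1}h(Z)^{-T}$.

**(F4) Distribution of $d$** [2, Theorem 1]. For fixed $U$ and uniform $V$, $d(U,V)^2$ is distributed as a product of independent $\mathrm{Beta}(n-j,M)$ variables, $0\le j<M$. In particular $\mathbb E\,d^{-2s}=\mathcal I_s$ for $s<s_0$. This also holds for $M=1$.

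The last factor in (F4) has distribution function at most $x^{s_0}/(s_0B(s_0,M))$, with asymptotic equality as $x\to0$. The other factors have finite moments of order $-s_0$. Conditioning on them and using dominated convergence gives the first relation below. Integration by parts gives the second. As $y\to0$,
$$\mathbb P(d^2\le y)\sim\frac{\gamma}{s_0}y^{s_0},\qquad \mathbb E\big[d^{-2s_0}\mathbf 1_{d^2\ge y}\big]\sim\gamma\ln\frac1y. \tag{3}$$

**Lemma 1.** *With $\Delta=Z'-Z$,*
$$d(U_Z,U_{Z'})^2=\frac{\det(\Delta S_Z\Delta^*)}{h(Z')},\qquad \det(\Delta S_Z\Delta^*)\ge\frac{D(\Delta)}{h(Z)}.$$

*Proof.* The rows of $(I+Z'Z'^*)^{-1/2}(I,Z')$ are an orthonormal basis of $U_{Z'}$. The columns of $\binom{-Z}{I}S_Z^{1/2}$ are an orthonormal basis of the kernel of $(I,Z)$. Their product $(I+Z'Z'^*)^{-1/2}\Delta S_Z^{1/2}$ therefore has singular values $\sin\theta_i$. This proves the identity.

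For the inequality, write $\Delta=(\Delta\Delta^*)^{1/2}Q$ with $QQ^*=I$. By interlacing, $\det(QS_ZQ^*)$ is at least the product of the $M$ smallest eigenvalues of $S_Z$. Since $S_Z\preceq I$, this product is at least $\det S_Z=1/h(Z)$. ∎

**Lemma 2.** *If $N$ subspaces in $\mathrm{Gr}(M,T)$ pairwise satisfy $\min_i\sin\theta_i\ge g$, where $0<g\le1$, then $N\le\binom{T-1}{M-1}^{-1}(2/g)^{2n}$.*

*Proof.* Put $\theta=\arcsin g$ and $x=\sin^2(\theta/2)$. For each subspace, consider the lines making an angle less than $\theta/2$ with it. These sets are disjoint, by the triangle inequality for angles between lines.

The squared sine of the angle from a uniform line to a fixed subspace is $\mathrm{Beta}(n,M)$. So each set has measure at least
$$\binom{T-1}{M-1}x^n(1-x)^{M-1}\ge\binom{T-1}{M-1}\big(x(1-x)\big)^n=\binom{T-1}{M-1}(g/2)^{2n}.\qquad∎$$

Since $d\le\min_i\sin\theta_i$, Lemma 2 proves the upper bounds on $A(g)$ in Theorems 1 and 2.

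## 3. Proof of Theorem 1

**Alamouti-type codes.** For two such codewords, $U^*V$ is an Alamouti matrix, hence a multiple of a unitary matrix. The two principal angles are therefore equal, and $\min_i\sin\theta_i=\sqrt d$. Lemma 2 gives $N\le16/(3G^2)$.

**The construction.** As in [1], codewords are indexed by fractions. Here the fractions lie in a division algebra, and the shaping region depends on the denominator. Put
$$\Lambda_1=\mathcal O_2,\qquad\Lambda_3=\mathfrak P_3^{-1}\setminus\mathcal O_2,\qquad\Lambda_4=\mathfrak P_4^{-1}\setminus\mathcal O_2 .$$
These sets are disjoint and consist of $1$, $8$ and $15$ cosets of $\mathcal O_2$.

Let $X\in\Lambda_q$ and $X'\in\Lambda_{q'}$ be distinct. Multiply $\det(X-X')$ by $\sqrt{-3}$ if $3\in\{q,q'\}$, and by $2$ if $4\in\{q,q'\}$. By (F1), the result is a nonzero integer of $K$. Hence
$$|\det(X-X')|^2\ge\frac1{qq'}.$$

Set $\varepsilon^2=8g$. For $u\in\mathbb C^{2\times2}$, define
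$$\mathcal C_u=\bigcup_{q\in\{1,3,4\}}\{U_Z:\ Z\in\varepsilon\Lambda_q+u,\ \ q\,h(Z)\le8\}.$$
By Lemma 1, distinct codewords satisfy
$$d^2\ge\frac{\varepsilon^4}{q\,h(Z)\,q'h(Z')}\ge\frac{\varepsilon^4}{64}=g^2 .$$

**Counting.** By the Wishart eigenvalue formula, Lebesgue measure on $\mathbb C^{2\times2}$ induces the measure $\frac{\pi^4}2(x_1-x_2)^2dx_1dx_2$ on $\mathbb R_+^2$ for the unordered eigenvalues of $ZZ^*$. The constant is fixed by $\int e^{-\operatorname{tr}ZZ^*}dZ=\pi^4$. Thus $\operatorname{vol}\{h\le t\}=\frac{\pi^4}{2}v(t)$, where
$$v(t)=\iint_{a,b\ge1,\ ab\le t}(a-b)^2\,da\,db=\frac{t^3}3+\frac{t^2}2-t+\frac16-t^2\ln t .$$
We have $v(8)>61.749$, $v(8/3)>0.401$ and $v(2)>0.060$. For $u$ uniform modulo $\varepsilon\mathcal O_2$,
$$\mathbb E|\mathcal C_u|=\frac{\pi^4}2\cdot\frac{v(8)+8v(8/3)+15v(2)}{(27/4)(8g)^4}>0.116\,g^{-4}.$$
Some $u$ attains at least the mean. Taking $g=(0.116/N)^{1/4}$ gives the lower bound on $G^*(N)$. ∎

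The comparison figures in Section 1 come from the same computation with a single lattice coset and the optimal ball $\operatorname{tr}ZZ^*\le2$, on which $h\le4$. This gives $\pi^4/(384\kappa g^4)$, with $\kappa=25$ for the Golden code and $\kappa=27/4$ for $\mathcal O_2$. Shaping by $h$ raises the constant from $0.038$ to about $0.110$, and the fractions supply the rest.

## 4. Proof of Theorem 2

We start with a quantitative form of row deletion [6]. For $X\in\mathbb C^{p\times p}$ with $p\ge M$, let $\bar X$ denote the matrix of its first $M$ rows. Fischer's inequality gives
$$|\det X|^2\le D(\bar X)\,\|X\|^{2(p-M)}. \tag{4}$$

**Lemma 3.** *For $p\ge M$ and $\delta>0$, there is a set $\mathcal W$ in the unit ball of $\mathbb C^{M\times p}$ such that $D(X-X')\ge\delta^2$ for distinct $X,X'\in\mathcal W$, and*
$$|\mathcal W|\ge(2p)^{-p^2}(2^{p-M}\delta)^{-2p}.$$

*Proof.* Let $\varepsilon^p=2^{p-M}\delta$. Some translate of $\varepsilon\mathcal O_p$ has at least $\beta_{p,p}/(\kappa_p\varepsilon^{2p^2})\ge(2p)^{-p^2}\varepsilon^{-2p^2}$ points in the unit ball. Keep their first $M$ rows. Differences have norm at most $2$, so (4) gives the separation. ∎

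The next proposition is the main step. It uses the shear averaging from classical proofs of the Minkowski–Hlawka theorem, and counts bad vectors only up to units. Averaging over modules over orders appears in [14, 15, 16]. Here the unit group is infinite and the forbidden region is unbounded, and (2) controls the resulting sum.

**Proposition 4.** *Let $b=kM$ with $k\ge1$, and let $y>0$. There is a set $\mathcal Z\subset\{Z\in\mathbb C^{M\times b}:\|Z\|^2\le b\}$ such that*
$$\det\big((Z'-Z)S_Z(Z'-Z)^*\big)\ge y\quad\text{for all distinct }Z,Z'\in\mathcal Z,$$
*and*
$$|\mathcal Z|\ge\frac{b^{Mb}\,y^{-b}}{32\,(b+M)^{2M^2+4}}.$$

*Proof.* Put
$$\mathcal O=\mathcal O_M,\quad \kappa=\kappa_M,\quad m=b-M,\quad t=(b+1)^M,\quad\eta=1/b,\quad H=8(b+1)^2 .$$
Define positive numbers $\alpha,q,\varepsilon$ by
$$\alpha^{2M}=ty,\qquad q^{M+\eta}=\frac{\kappa^{k-1}t^m}{2H\beta_{M,m}},\qquad\varepsilon^{2M}=\frac{ty}{q}.$$
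View $\mathcal O^{k-1}$ as a lattice in $\mathbb C^{M\times m}$, and choose $\Theta$ uniformly modulo it. Set
$$L_\Theta=\{(\varepsilon X,\ \alpha(Y+X\Theta)):\ X\in\mathcal O,\ Y\in\mathcal O^{k-1}\}.$$
This is a left $\mathcal O$-module, and a lattice of density $\rho=q^M\kappa^{-k}(ty)^{-b}$.

Fix $Z$ with $\|Z\|^2\le b$, so that $h(Z)\le t$. Call a nonzero $\Delta\in L_\Theta$ *bad for $Z$* if $\det(\Delta S_Z\Delta^*)<y$. We show that a bad vector exists with probability at most $1/2$.

*Step 1: $X=0$.* Then $Y$ has a nonzero block, so $D(\Delta)\ge\alpha^{2M}=ty$. By Lemma 1, $\Delta$ is not bad.

*Step 2: a fixed $X\ne0$.* Left multiplication by $X$ is a surjective endomorphism of the torus $\mathbb C^{M\times m}/\mathcal O^{k-1}$. Hence $X\Theta$ is uniform on it. The probability that some bad vector has first block $\varepsilon X$ is therefore at most $V_X/(\kappa^{k-1}(ty)^m)$, where
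$$V_X=\operatorname{vol}\{W\in\mathbb C^{M\times m}:\ \det\big((\varepsilon X,W)S_Z(\varepsilon X,W)^*\big)<y\}.$$

Write $S_Z=RR^*$ with $R=\left(\begin{smallmatrix}R_1&R_{12}\\0&R_2\end{smallmatrix}\right)$ and $R_1$ of size $M$. Then $|\det R_1\det R_2|^2\ge1/t$ and $|\det R_2|\le1$. Put $B=\varepsilon XR_1$ and substitute $\varepsilon XR_{12}+WR_2=BW'$. The condition becomes $|\det B|^2h(W')<y$, and
$$dW=|\det B|^{2m}|\det R_2|^{-2M}\,dW'.$$

Bound the indicator of this condition by $\big(y/(|\det B|^2h(W'))\big)^{b+\eta}$. Since $h\ge1$, (F3) gives
$$V_X\le\beta_{M,m}\,y^{b+\eta}\,|\det R_2|^{-2M}|\det B|^{-2(M+\eta)}\le\beta_{M,m}\,y^m q^{M+\eta}\,|\det X|^{-2(M+\eta)}.$$
By the choice of $q$, the probability for this $X$ is at most $|\det X|^{-2(M+\eta)}/(2H)$.

*Step 3: summing over ideals.* If $\mathcal OX=\mathcal OX'$, then $X'=aX$ for a unit $a$ of $\mathcal O$, and $|\det a|=1$. The map $\Delta\mapsto a\Delta$ preserves both $L_\Theta$ and badness. So the event in Step 2 depends only on the ideal $\mathcal OX$. By (2), the union of these events has probability at most $1/2$.

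*Step 4: deletion.* Translate $L_\Theta$ uniformly at random. Let $\mathcal Z$ consist of the points $Z$ of the translate that satisfy $\|Z\|^2\le b$ and have no bad vector. This set has the required separation, and
$$\mathbb E|\mathcal Z|\ge\frac\rho2\,b^{Mb}\beta_{M,b}=\frac{b^{Mb}y^{-b}}{4Hq^\eta\,t^M}\cdot\frac{\beta_{M,b}}{\kappa\,\beta_{M,m}} .$$

It remains to estimate the factors. From $\kappa^{k-1}\le3^{Mm}$ and $\beta_{M,m}\ge(\pi/b)^{Mm}$ we get $q^{M+\eta}\le(b+1)^{2Mm}$. Hence $q\le(b+1)^{2b}$ and $q^\eta\le(b+1)^2$. Also
$$\frac{\beta_{M,b}}{\beta_{M,m}}=\pi^{M^2}\prod_{j=0}^{M-1}\frac{(m+j)!}{(b+j)!}\ge\kappa\,(b+M)^{-M^2}.$$
Together with $t^M=(b+1)^{M^2}$, these give the stated bound. ∎

**Completion of the proof.** Write $n=p+b$, where $M\le p<2M$ and $M$ divides $b$. Put $\tau=(b+2)^M\le T^M$. Take $\mathcal W$ from Lemma 3 with $\delta=g\tau$, and $\mathcal Z$ from Proposition 4 with $y=g^2\tau$. If $b=0$, let $\mathcal Z$ consist of the empty matrix.

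The code consists of all $U_{(X,Z)}$ with $X\in\mathcal W$ and $Z\in\mathcal Z$. Since $\|(X,Z)\|^2\le b+1$, we have $h((X,Z))\le\tau$. Consider two distinct pairs with difference $\Delta$.

- If $X\ne X'$, then $D(\Delta)\ge D(X-X')\ge g^2\tau^2$. Lemma 1 gives $d\ge g$.
- If $X=X'$, note that the lower right $b\times b$ block of $S_{(X,Z)}$ is $\succeq S_Z$, by the Schur complement formula. Lemma 1 gives $d^2\ge y/\tau=g^2$.

Finally, using $M\ge2$, $T\ge4$ and $p<2M\le T$,
$$|\mathcal Z|\ge\frac{e^{-2M}g^{-2b}}{32\,T^{2M^2+4}}\ge T^{-5M^2}g^{-2b},$$
$$|\mathcal W|\ge(2T)^{-4M^2}2^{-4M^2}T^{-4M^2}g^{-2p}\ge T^{-12M^2}g^{-2p}.$$
Multiplying proves the lower bound. The upper bound is Lemma 2. ∎

## 5. Proof of Theorem 3

### 5.1 Lower bounds

We apply Welch's trace argument [17] in each polynomial representation of $U(T)$. For a partition $\lambda$ with at most $M$ parts, let $\chi_\lambda$ be the Schur polynomial and put $w_\lambda(m)=\chi_\lambda(1^m)$. With $x_i=\cos^2\theta_i$, the Cauchy identity [18] gives
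$$d(U,V)^{-2s}=\prod_i(1-x_i)^{-s}=\sum_\lambda w_\lambda(s)\,\chi_\lambda(x). \tag{5}$$
All terms are nonnegative.

Let $P_U$ be the orthogonal projection onto $U$, and let $\pi_\lambda$ be the Schur functor. Then $\pi_\lambda(P_U)$ is an orthogonal projection of rank $w_\lambda(M)$ on a space of dimension $w_\lambda(T)$, and
$$\chi_\lambda(x)=\operatorname{tr}\big(\pi_\lambda(P_U)\pi_\lambda(P_V)\big).$$
Apply Cauchy–Schwarz to the eigenvalues of $\sum_{U\in\mathcal C}\pi_\lambda(P_U)$ and remove the diagonal terms. This gives
$$\sum_{U\ne V}\chi_\lambda(x)\ge N^2\frac{w_\lambda(M)^2}{w_\lambda(T)}-Nw_\lambda(M).$$
Hence, for every finite set $\mathcal F$ of partitions,
$$\mathcal E_s(N)\ge N^2\sum_{\lambda\in\mathcal F}a_\lambda\Big(1-\frac{w_\lambda(T)}{Nw_\lambda(M)}\Big),\qquad a_\lambda=\frac{w_\lambda(s)w_\lambda(M)^2}{w_\lambda(T)}. \tag{6}$$

By Schur's lemma, the mean of $\pi_\lambda(P_V)$ over uniform $V$ is $w_\lambda(M)/w_\lambda(T)$ times the identity. Averaging (5) therefore gives
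$$\sum_\lambda a_\lambda=\mathcal I_s(M,T)\qquad(0\le s<s_0). \tag{7}$$
This identity also holds for $M=1$.

**Case $s<s_0$.** Equations (6) and (7) give $\liminf\mathcal E_s(N)/N^2\ge\mathcal I_s$. This matches the upper bound of [2].

For the other cases take $\lambda=(k,\nu)$, where $\nu$ is a fixed partition with fewer than $\min(s,M)$ parts and $k\to\infty$. For $m\in\{s,M,T\}$, Weyl's dimension formula gives $w_\lambda(m)\sim k^{m-1}w_\nu(m-1)/\Gamma(m)$. Thus $w_\lambda(T)/w_\lambda(M)\le C_\nu k^n$, and
$$a_\lambda\sim c_\nu k^{s-s_0-1},\qquad c_\nu=\frac{\Gamma(T)}{\Gamma(s)\Gamma(M)^2}\cdot\frac{w_\nu(s-1)\,w_\nu(M-1)^2}{w_\nu(T-1)} .$$

**Case $s>s_0$.** In (6), use $\nu=\varnothing$ and $1\le k\le(N/(2C_\varnothing))^{1/n}$. This gives $\mathcal E_s(N)\ge cN^{2+(s-s_0)/n}$.

**Case $s=s_0$.** Use finitely many $\nu$, with $k\le(N/\ln N)^{1/n}$. The brackets in (6) tend uniformly to $1$, and each $\nu$ contributes $(c_\nu/n+o(1))N^2\ln N$. By (7) for $\mathrm{Gr}(M-1,T-1)$, and then (1),
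$$\sum_\nu c_\nu=\frac{\Gamma(T)}{\Gamma(s_0)\Gamma(M)^2}\prod_{j=0}^{M-2}\frac{\Gamma(T-1-j)\,\Gamma(M-j)}{\Gamma(n-j)\,\Gamma(2M-1-j)}=\gamma .$$
Therefore $\liminf\mathcal E_{s_0}(N)/(N^2\ln N)\ge\gamma/n$.

### 5.2 A lattice sum

The next lemma compares a singular lattice sum with an integral. Related inverse determinant sums for square coherent codes were studied in [19].

Let $\Lambda=\varepsilon\mathcal O_n$, with density $\rho=1/(\kappa_n\varepsilon^{2n^2})$, and put $y_0=\varepsilon^{2n}$. For $X\in\mathbb C^{n\times n}$, write $D_X=D(\bar X)$. When $D_X>0$, let $[X]\in\mathrm{Gr}(M,n)$ be the row space of $\bar X$.

**Lemma 5.** *Let $R\ge1$. Let $\Phi\ge0$ be continuous on $\mathbb C^{n\times n}\times\mathrm{Gr}(M,n)$ and zero for $\|X\|>R$. Put $F(X)=D_X^{-s}\Phi(X,[X])$. As $\varepsilon\to0$,*
$$\frac1\rho\sum_{X\in\Lambda\setminus0}F(X)\le\begin{cases}\displaystyle\int_{D_X\ge y_0}F(X)\,dX+o\big(\ln(1/y_0)\big),& s=s_0,\\[8pt] O(y_0^{\,s_0-s}),& s>s_0.\end{cases}$$

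*Proof.* We have $d(U_0,U_Z)^2\le D(Z)$, and $f$ is bounded below on bounded sets. So (3) implies
$$\int_{\|Y\|\le2R,\ y\le D_Y\le2y}D_Y^{-s}\,dY=O(y^{s_0-s}). \tag{8}$$

*Cells.* Fix $0<\eta\le1/4$, and let $B_r$ be the operator-norm ball of radius $r$. Put
$$J_X=\operatorname{diag}\big((\bar X\bar X^*)^{1/2},I_{n-M}\big),\qquad C_X=X+J_XB_\eta .$$
Then $\operatorname{vol}C_X=D_X^n\operatorname{vol}B_\eta$.

If $Y\in C_X$, then $\bar Y=(\bar X\bar X^*)^{1/2}(Q+E)$, where the rows of $Q$ are an orthonormal basis of $[X]$ and $\|E\|\le\eta$. Hence $[Y]$ is within $O(\eta)$ of $[X]$, and
$$(1-\eta)^2J_X^2\preceq J_Y^2,\qquad(1-\eta)^{2M}\le D_Y/D_X\le(1+\eta)^{2M}. \tag{9}$$
In particular $X\in Y+J_YB_{\eta/(1-\eta)}$.

If also $\|X\|\le R$, then $\|Y-X\|\le R\eta$. Since $\Phi$ is bounded and uniformly continuous,
$$F(X)\le F(Y)+\psi(\eta)D_Y^{-s}, \tag{10}$$
where $\psi(\eta)\to0$ as $\eta\to0$, independently of $\varepsilon$.

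*Overlaps.* Define
$$\Omega(Y)=\frac1\rho\sum_{X\in\Lambda\setminus0,\ \|X\|\le R}\frac{\mathbf 1_{C_X}(Y)}{\operatorname{vol}C_X}.$$
By (4) and (9), $\Omega(Y)\ne0$ implies $\|Y\|\le2R$ and $D_Y\ge cy_0$, with $c>0$ independent of $\varepsilon$ and $\eta$.

For such $Y$, put $\ell=(y_0/D_Y)^{1/(2n)}$. The lattice $J_Y^{-1}\Lambda$ has covolume $\kappa_n\ell^{2n^2}=1/(\rho D_Y^n)$. Its nonzero elements have $|\det|\ge\ell^n$, and hence norm at least $\ell$. By Minkowski's second theorem, all its successive minima are $O(\ell)$. It therefore has a fundamental domain inside $B_{c_n\ell}$, where $c_n$ depends only on $n$.

Consequently, at most $\rho D_Y^n\operatorname{vol}B_{\eta/(1-\eta)+c_n\ell}$ cells contain $Y$. With (9), this yields
$$\Omega(Y)\le(1+\eta)^{2Mn}\Big(\frac1{1-\eta}+\frac{c_n\ell}{\eta}\Big)^{2n^2}.$$
Thus $\Omega=O_\eta(1)$ everywhere, and $\Omega\le1+O(\eta)$ where $D_Y\ge\eta^{-4n}y_0$.

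*Summation.* Averaging (10) over each cell gives
$$\frac1\rho\sum_{X\in\Lambda\setminus0}F(X)\le\int\Omega(Y)\big(F(Y)+\psi(\eta)D_Y^{-s}\big)\,dY .$$
For $s>s_0$, take $\eta=1/4$ and sum (8) over dyadic ranges.

For $s=s_0$, the range $cy_0\le D_Y<\eta^{-4n}y_0$ contributes $O_\eta(1)$, by (8). The remaining range contributes at most
$$\int_{D_Y\ge y_0}F(Y)\,dY+O\big(\eta+\psi(\eta)\big)\ln(1/y_0).$$
Since $\eta$ is arbitrary, the lemma follows. ∎

### 5.3 Upper bounds for $s\ge s_0$

Fix $\delta>0$. Choose a continuous, compactly supported probability density $\varphi$ on $\mathbb C^{n\times n}$ whose marginal on the first $M$ rows is at most $(1+\delta)f$. To obtain one, cut off and renormalize $f$, then multiply by a density in the other rows.

Let $a=\max\varphi$, and choose $\varepsilon$ so that $\rho=(1+\delta)aN$. Then $y_0=\Theta(N^{-1/n})$.

Translate $\Lambda$ uniformly at random. Keep each point $Y$ independently with probability $\varphi(Y)/a$, and use $U_{\bar Y}$ as a codeword. By (4) and Lemma 1, distinct kept points satisfy $d^2\ge c'y_0$ for a constant $c'>0$. So the codewords are distinct, and the code also has coding gain of the optimal order $N^{-1/(2n)}$.

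Given the translate, the mean number of kept points is a Riemann sum. It equals $(1+\delta+o(1))N$, uniformly in the translate, and the variance is at most the mean. Hence at least $N$ points are kept with probability $1-o(1)$.

The expected energy is
$$\frac{\rho}{a^2}\sum_{X\in\Lambda\setminus0}F(X)=(1+\delta)^2N^2\cdot\frac1\rho\sum_{X\in\Lambda\setminus0}F(X),$$
where
$$F(X)=\int\varphi(Y)\varphi(Y+X)\,d(U_{\bar Y},U_{\bar Y+\bar X})^{-2s}\,dY .$$
By Lemma 1, $F$ has the form required in Lemma 5, with
$$\Phi(X,\Pi)=\int\varphi(Y)\varphi(Y+X)\,h(\bar Y+\bar X)^s\det(Q_\Pi S_{\bar Y}Q_\Pi^*)^{-s}\,dY .$$
Here the rows of $Q_\Pi$ are any orthonormal basis of $\Pi$.

For $s>s_0$, Lemma 5 bounds the expected energy by $O(N^{2+(s-s_0)/n})$.

For $s=s_0$, note that on the support of $\varphi$ the condition $D_X\ge y_0$ implies $d^2\ge c''y_0$. The marginal bound and (3) then give
$$\int_{D_X\ge y_0}F(X)\,dX\le(1+\delta)^2\,\mathbb E\big[d^{-2s_0}\mathbf 1_{d^2\ge c''y_0}\big]=(1+\delta)^2\Big(\frac\gamma n+o(1)\Big)\ln N .$$
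So the expected energy is at most $(1+\delta)^4(\gamma/n+o(1))N^2\ln N$.

In both cases, some outcome has at least $N$ codewords and energy at most $1+o(1)$ times the expectation. Deleting surplus codewords only lowers the energy. In the critical case, let $\delta\to0$. This completes the proof of Theorem 3. ∎

## 6. Consequences and limits

**The Alamouti question of [1].** Alamouti-type codewords form the quaternionic projective line, which is the unit sphere $S^4$ with $d=|x-x'|^2/4$. Their energy $E_s$ is therefore $16^s$ times the Riesz $4s$-energy. By [10], the minimal Riesz $4s$-energy on $S^4$ is asymptotic to $\frac3{16}N^2\ln N$ for $s=1$, and has order $N^{1+s}$ for $s\ge2$. Comparing with Theorems 1 and 3:

- For coding gain, the Alamouti structure loses a factor of order at least $N^{1/4}$, whatever the constellations.
- For the union bound with $s\ge2$ receive antennas, it loses a factor of order $N^{(s-1)/2}$.
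- For the union bound with one receive antenna, the best Alamouti-type codes are asymptotically optimal among all unitary codes.

By the last point, the improvement in Theorem 1 should not be read as an equal improvement in error rate with one receive antenna.

**The factor 2 in Theorem 2.** Every codeword meets a fixed $(n+1)$-dimensional subspace in at least a line. A code of gain $g$ thus yields equally many lines in $\mathbb C^{n+1}$ with pairwise sines at least $g$. For fixed $M$, improving our lower bound by a factor $(1+c)^n$ would therefore improve the Gilbert–Varshamov bound $g^{-2n}$ for line packings exponentially.

**What is not proved.** The exact constants in Theorem 1, and in Theorem 3 for $s>s_0$, are not determined. The codes are obtained by averaging, although in Theorem 1 only the translation $u$ is random. No fast decoder is given, and no claim is made against numerically optimized codes of small size.
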